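\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\balpha}{\bar{\alpha}}
\newcommand{\bW}{\overline{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[From Brinkman's law to Darcy's law]{From Brinkman's law to Darcy's law: uniform convergence and the tumor boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the tumor growth model of Perthame and Vauchelet, in which cells move according to Brinkman's law. We let the viscosity vanish while the stiffness of the pressure law either stays bounded or blows up at an arbitrary rate. For general initial densities, the velocity potential converges uniformly wherever the limiting pressure is continuous, and the tumors converge in the Hausdorff distance. In place of a comparison principle we use a De Giorgi iteration and a one-sided bound on the pressure, both independent of the stiffness. The latter also yields that, at fixed viscosity, the Hausdorff dimension of the tumor boundary is constant in time, even in the incompressible limit.
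\end{abstract}
\maketitle

\section{Introduction}

This paper concerns a model of Perthame and Vauchelet \cite{PV} for a tumor whose cells multiply and are pushed apart by the resulting pressure. The density $n$, the pressure $p$ and the velocity potential $W$ are functions on $\rr^d\times[0,\infty)$, $d\geq 2$, that solve
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t n-\diver(nDW)=nG(p),\\
-\nu\Delta W+W=p,
\end{cases}
\qquad p=\frac{k}{k-1}n^{k-1}.
\end{equation}
The second equation is Brinkman's law, with viscosity $\nu\in(0,1]$. The exponent $k\in[2,\infty)$ measures the stiffness of the tissue. The growth rate satisfies, for some $\balpha,P_M>0$,
\begin{equation}\label{eq:G}
G\in C^1(\rr),\qquad G'\leq-\balpha,\qquad G(P_M)=0.
\end{equation}

The system has two singular limits. The incompressible limit $k\to\infty$, at fixed $\nu$, was established in \cite{PV}. For patch initial data, Kim and Turanova \cite{KT} showed that it is locally uniform away from the tumor boundary. In the inviscid limit $\nu\to0$ the equation changes type, and one arrives at Darcy's law,
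\begin{equation}\label{eq:darcy}
\partial_t\rho-\diver(\rho D\pi)=\rho G(\pi),\qquad
\begin{cases}
\pi=\frac{k_\infty}{k_\infty-1}\rho^{k_\infty-1}&\text{if }k\to k_\infty<\infty,\\
\rho\leq1,\ \ \pi\geq0,\ \ \pi(1-\rho)=0&\text{if }k\to k_\infty=\infty.
\end{cases}
\end{equation}
The first case is a porous medium equation and the second is the Hele-Shaw problem of \cite{PQV}. The inviscid limit was justified for $k=2$ in \cite{DDMS}, for other fixed exponents in \cite{ES}, and jointly with $k\to\infty$ by David, Jacobs and Kim \cite{DJK}.

These last results are in integral norms, and they do not say where the tumor is. Our goal is to show that Darcy's law also predicts the location of the tumor and the pointwise values of the pressure, with no relation imposed between $k$ and $\nu$.

\subsection*{Heuristics}
Let $\dot F=\partial_tF-DW\cdot DF$ be the derivative along cell paths. From \eqref{eq:main},
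\begin{equation}\label{eq:p}
\dot p=(k-1)p\,(\Delta W+G(p))=\frac{k-1}{\nu}\,p\,(W-p+\nu G(p)).
\end{equation}
The pressure carried by a cell thus relaxes quickly towards $W$, while $W$ averages the pressure over distances of order $\sqrt\nu$. This suggests $p\approx W\approx\pi$.

Three things could spoil this picture without being visible in an integral norm. First, the evident bound on the speed is only $C\nu^{-1/2}$, so a finger of negligible mass might run far ahead of the front. Second, $p=0$ also solves \eqref{eq:p}. Healthy tissue is compressed but never disappears, and its remains might depress $W$. Third, for large $k$ the pressure adjusts almost instantly to the shape of the tumor, and it might have spikes of short duration. We rule out all three.

\subsection*{Initial data}
Let $(n_j,p_j,W_j)$ solve \eqref{eq:main} with parameters $\nu_j\to0$ and $k_j\to k_\infty\in[2,\infty]$. We assume that the initial densities $n_j^0$ are supported in a fixed ball, and that
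\begin{equation}\label{eq:initial}
0\leq p_j^0\leq P_M,\qquad n_j^0\rightharpoonup\rho^0\not\equiv0\ \text{ weakly in }L^1(\rr^d).
\end{equation}
The data need not be continuous, and they need not be patches. By \cite[Theorem 1.3]{DJK} there is a weak solution $(\rho,\pi)$ of \eqref{eq:darcy} with initial density $\rho^0$ and $\pi\in L^2_{loc}([0,\infty);H^1(\rr^d))$ such that, along a subsequence,
\begin{equation}\label{eq:DJK}
n_j\rightharpoonup\rho\quad\text{and}\quad p_j\to\pi\qquad\text{in }L^2_{loc}(\rr^d\times[0,\infty)).
\end{equation}
We fix any such subsequence.

\subsection*{Main result}
We write $\pi^*$ and $\pi_*$ for the essential upper and lower semicontinuous envelopes of $\pi$ in $(x,t)$. The half-relaxed limits $\limsup^*$ and $\liminf_*$ are recalled in Section \ref{sec:prelim}.

\begin{thm}\label{thm:main}
Assume \eqref{eq:G}, \eqref{eq:initial} and \eqref{eq:DJK}. Let $Q$ be a compact subset of $\{t>0,\ \pi_*=\pi^*\}$.
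\begin{itemize}
\item[(a)] We have $\liminf_*W_j=\pi_*$ and $\limsup^*W_j=\pi^*$ on $\rr^d\times(0,\infty)$. In particular, $W_j\to\pi$ uniformly on $Q$.
\item[(b)] Let $\delta,N>0$. For all large $j$,
\[
p_j\leq\pi+\delta\ \text{ a.e. on }Q,\qquad |Q\cap\{p_j<\pi-\delta\}|\leq\nu_j^N.
\]
If $p_j^0\geq c_0>0$ a.e. on $\{n_j^0>0\}$, with $c_0$ independent of $j$, then $|p_j-\pi|\leq\delta$ a.e. on $Q\cap\{n_j>0\}$ for all large $j$.
\item[(c)] If $\supp n_j^0\to\supp\rho^0$ in the Hausdorff distance, then $\supp n_j(\cdot,t)\to\supp\rho(\cdot,t)$ in the Hausdorff distance, locally uniformly in $t\in[0,\infty)$.
\end{itemize}
\end{thm}

\subsubsection*{The exceptional sets}
If $k_\infty<\infty$, then $\pi$ is continuous for $t>0$ \cite{DiB}, so $Q$ is any compact set of positive times. If $k_\infty=\infty$, the pressure can jump in time when a hole closes. Part (a) then identifies the largest open set on which the convergence is locally uniform.

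The exceptional set in (b) cannot be removed. A radial tumor that starts as an annulus keeps a hole at its center forever, whereas under Darcy's law the hole closes. Parts (b) and (c) locate the interface from both sides. Away from the limiting tumor there are eventually no cells at all. Inside it, healthy tissue occupies less volume than any power of $\nu$.

\subsubsection*{Size of the tumor boundary}
Let $X_t$ be the flow of $-DW$. It carries $\supp n^0$ onto $\supp n(\cdot,t)$, and hence $\Gamma_0$ onto $\Gamma_t:=\partial\supp n(\cdot,t)$. The velocity is only log-Lipschitz, so the general theory makes $X_t$ H\"older continuous with exponent $e^{-Ct}$. For the incompressible model this gives $\dim_H\Gamma_t\leq e^{Ct}\dim_H\Gamma_0$ \cite[Lemma 9.1]{KT}. As observed there, this bound becomes empty in finite time. Our second result shows that there is no loss.

\begin{thm}\label{thm:dim}
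Fix $\nu\in(0,1]$ and $T>0$. There is a constant $C$, independent of $k$ and of the initial data, such that the flow of any solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:modulus}
\left|\log\frac{|X_t(a)-X_t(b)|}{|a-b|}\right|\leq C\Big(1+\log^+\frac1{|a-b|}\Big)^{1/2}\qquad(a\neq b,\ 0\leq t\leq T).
\end{equation}
The same holds for the flow of the incompressible limit in \cite{KT}. In both cases $\dim_HX_t(E)=\dim_HE$ for every $E\subset\rr^d$. In particular, $\dim_H\Gamma_t=\dim_H\Gamma_0$ for all $t$.
\end{thm}

\subsubsection*{Relationship with earlier work}
The passage from the porous medium equation to the Hele-Shaw problem is well understood pointwise; see \cite{KP,MPQ}, and \cite{TZ} for the convergence of free boundaries. That theory rests on the comparison principle, which \eqref{eq:main} lacks. The substitute used in \cite{KT} is to treat $W$ as nearly given, since it is compact at fixed $\nu$. As $\nu\to0$, this compactness is exactly what has to be proved.

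We take \eqref{eq:DJK} from \cite{DJK} as our starting point. Because that input is qualitative, we do not obtain rates in (a) and (c).

Theorem \ref{thm:dim} contrasts with the two-dimensional Euler equations, where the decay of the H\"older exponent does occur \cite{BC}. For Newtonian aggregation, $C^{1,\alpha}$ patches are known to stay regular \cite{BGLV}. Here no regularity of $\Gamma_0$ is assumed.

\subsection*{Main challenges and ingredients}

\subsubsection*{A one-sided bound}
In Lemma \ref{lem:AB} we bound $\dot p$ and $\partial_tW$ from below, independently of $k$, in the spirit of Aronson and B\'enilan \cite{AB}. The bound degenerates as $\nu\to0$, but only like a power of $\nu$. This suffices, because the errors we produce are smaller than every power of $\nu$.

\subsubsection*{The speed of the front}
In Lemma \ref{lem:speed} we show that the front is slow wherever $W$ is small. The barrier imitates the discontinuous traveling waves of \cite{Tang}. Comparison fails because, at a contact point, the solution and the barrier need not have the same velocity. We show that the mismatch is paid for by the relaxation term in \eqref{eq:p}.

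\subsubsection*{Obtaining the main result}
The central step turns an inequality between $p_j$ and a barrier that holds in measure into one for $W_j$ that holds everywhere.

\begin{prop}\label{prop:DG}
Assume the hypotheses of Theorem \ref{thm:main}. Let $t_j\to t_0>0$ and $0<\ep<\min\{1,t_0/4\}$. Let $\sigma$, $\tau_j$ and $\varphi=\varphi(x)$ be as in one of the following cases.
\begin{itemize}
\item[$(+)$] $\sigma=1$, $\tau_j=\ep/k_j$, and $\varphi$ is smooth, positive, and equal to a constant not less than $P_M$ outside a ball.
\item[$(-)$] $\sigma=-1$, $\tau_j=\ep$, and $\varphi\geq0$ is Lipschitz with compact support. Moreover, $-\Delta\varphi\leq G(\varphi)+M/k_\infty$ in distributions for some constant $M$, where $M/\infty=0$.
\end{itemize}
Suppose that
\begin{equation}\label{eq:small}
\frac1{\tau_j}\int_{t_j-2\tau_j}^{t_j+\tau_j}\!\int\big(\sigma(p_j-\varphi)\big)_+\,dx\,dt\to0.
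\end{equation}
Then $\limsup_j\sup_x\sigma\big(W_j(x,t_j)-\varphi(x)\big)\leq0$. In addition, for all $\delta,N>0$,
\begin{equation}\label{eq:tiny}
\frac1{\tau_j}\int_{t_j-\tau_j}^{t_j+\tau_j}\!\int\big(\sigma(p_j-\varphi)-\delta\big)_+^2\,dx\,dt=O(\nu_j^N).
\end{equation}
\end{prop}

The two time scales reflect the mechanics: excess pressure relaxes in a time $1/k$, while a hole needs a time of order one to close. The proof is a De Giorgi iteration in which the barrier replaces spatial cutoffs, a device used for nonlocal equations in \cite{CCV,CSV}. The entropies are $x$-dependent truncations of the energies in \cite{DJK}. Unlike the classical iteration, ours carries two truncated functions, one for $p$ and one for $W$, and it stops after about $\log(1/\nu)$ steps.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} contains the one-sided bound and Section \ref{sec:zero} the estimate on the speed. Proposition \ref{prop:DG} is proved in Section \ref{sec:DG}. In Section \ref{sec:barriers} we prepare the verification of its hypothesis \eqref{eq:small}, and in Section \ref{sec:proof} we deduce Theorem \ref{thm:main}. Theorem \ref{thm:dim} is proved in Section \ref{sec:dim}. Two standard arguments are deferred to the appendix.

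\section{Preliminaries}\label{sec:prelim}

The constants $C,c>0$ may depend on $d$, $G$ and the objects fixed in the statement at hand. Unless we say otherwise, they do not depend on $k$, $\nu$ or $j$. We often omit the index $j$. We set
\[
\limsup{}^*W_j(x,t)=\sup\big\{\limsup_jW_j(x_j,t_j):(x_j,t_j)\to(x,t)\big\},
\]
and $\liminf_*W_j=-\limsup^*(-W_j)$.

By a \emph{solution} of \eqref{eq:main} we mean a distributional solution with compactly supported initial density, with $0\leq p\leq P_M$, and with $W=K_\nu*p$. Here $K_\nu$ is the fundamental solution of $1-\nu\Delta$. The upper bound on $p$ is inherited from the data \cite[Lemma 2.1]{PV}. Since $K_\nu\geq0$, $\int K_\nu=1$ and $\int|DK_\nu|=C\nu^{-1/2}$, we have
\begin{equation}\label{eq:basic}
0\leq W\leq P_M,\qquad|DW|\leq C\nu^{-1/2},\qquad|\Delta W|\leq P_M/\nu.
\end{equation}

The field $V=-DW$ is log-Lipschitz in $x$ and lies in $L^\infty_tW^{1,q}_{loc}$ for all $q<\infty$. Its flow $X_t$ therefore consists of homeomorphisms, and the theory of \cite{DL} applies: the Jacobian of $X_t$ is $\exp(-\int_0^t\Delta W(X_s,s)\,ds)$, and \eqref{eq:p} holds along almost every trajectory. It follows that $p$ is continuous in time with values in $L^1$, that $W$ and $DW$ are continuous, and that $\supp n(\cdot,t)=X_t(\supp n^0)$. If $F$ is bounded, compactly supported in $x$, and uniformly Lipschitz along trajectories, then
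\begin{equation}\label{eq:transport}
\frac{d}{dt}\int F\,dx=\int(\dot F-F\Delta W)\,dx.
\end{equation}

\begin{lem}\label{lem:relax}
Suppose $y\in(0,P_M]$ solves $\dot y=\frac{k-1}{\nu}y(W-y+\nu G(y))$ along a trajectory during $[t-h,t]$.
\begin{enumerate}
\item If $W\leq\lambda$ on this piece of trajectory, then $y(t)\leq\lambda+\nu G(0)+\nu/h$.
\item If $W\geq\lambda$ on it, then $y(t)\geq\min\{\lambda-\delta,\ y(t-h)e^{\delta h/\nu}\}$ for every $\delta>0$.
\end{enumerate}
\end{lem}
\begin{proof}
In the first case, $z=y-\lambda-\nu G(0)$ satisfies $\dot z\leq-z^2/\nu$ while it is positive. In the second, $\dot y\geq\delta y/\nu$ while $y\leq\lambda-\delta$.
\end{proof}

\begin{lem}\label{lem:AB}
There is $C=C(d,G)$ such that every solution satisfies, almost everywhere,
\[
\dot p\geq-C(\nu^{-2}+t^{-1})\qquad\text{and}\qquad\partial_tW\geq-C(\nu^{-2}+t^{-1}).
\]
\end{lem}
\begin{proof}
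Let $Z=\dot p$, given by \eqref{eq:p}, and let $z(t)=\|Z_-(\cdot,t)\|_\infty$. We convolve the equation $\partial_tp+\diver(pV)=Z-p\Delta W$ with $K_\nu$ and use \eqref{eq:basic}. This gives
\begin{equation}\label{eq:Wt}
|\partial_tW-K_\nu*Z|\leq C/\nu.
\end{equation}
Thus $W$ is Lipschitz, with a constant depending on $k$ and $\nu$, and $\dot W\geq-z(t)-C_0/\nu$ along every trajectory, where $C_0=C_0(d,G)$. By \eqref{eq:p}, $Z$ is uniformly Lipschitz along trajectories, so $z$ is bounded and continuous. On trajectories with $p=0$ we have $Z=0$. On the others,
\[
\dot Z=\frac{Z^2}{p}+\frac{(k-1)p}{\nu}\Big(\dot W-(1-\nu G'(p))Z\Big).
\]

Let $\beta(t)=C_0/(\balpha\nu^2)+P_M/t$. Then
\[
\beta'+\beta^2/P_M\geq0\qquad\text{and}\qquad(1-\nu G')\beta\geq\beta+C_0/\nu.
\]
Suppose there is a first time $t_1>0$ at which $z=\beta$. On $[t_1/2,t_1]$ the function $y=Z+\beta$ is nonnegative. Along a trajectory with $p>0$ it satisfies
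\[
\dot y\geq\frac{(\beta-y)^2}{P_M}+\beta'+\frac{(k-1)p}{\nu}\Big(-\beta-\frac{C_0}{\nu}+(1-\nu G'(p))(\beta-y)\Big)\geq-C'y.
\]
Here $C'$ depends on $k$, $\nu$ and $t_1$, but not on the trajectory. Hence $y(t_1)\geq e^{-C't_1}(\beta-z)(t_1/2)>0$ uniformly, which contradicts $z(t_1)=\beta(t_1)$. Therefore $z<\beta$ at all times. The bound on $\partial_tW$ follows from \eqref{eq:Wt}.
\end{proof}

\section{The zero region}\label{sec:zero}

In this section we bound the speed at which the tumor invades an empty ball.

\begin{lem}\label{lem:speed}
There is $C_*=C_*(d,G)$ with the following property. Let $\delta,r>0$, and let $\nu\leq\nu_0(d,G,\delta,r)$. Suppose that $n^0=0$ in $B_{2r}(x_0)$, that $W\leq\delta$ in $B_{2r}(x_0)\times[0,T]$, and that
\[
C_*\big(\sqrt\delta+\delta/r\big)T\leq r.
\]
Then $n=0$ in $B_{r/2}(x_0)\times[0,T]$.
\end{lem}
\begin{proof}
We take $x_0=0$.

\textbf{Step 1.} We construct the barrier. Let
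\[
A=G(0)+1+64d^2\delta/r^2,\qquad\ell=2\sqrt{\delta/A}\leq\frac{r}{4d},\qquad m=2A\ell\leq C(\sqrt\delta+\delta/r).
\]
Define a $C^{1,1}$ function $g$ on $(-\infty,\ell]$ by
\[
g(s)=2m\sqrt\nu\,e^{s/(2\sqrt\nu)}\ \text{ for }s\leq0,\qquad g(s)=2m\sqrt\nu+ms-As^2\ \text{ for }0\leq s\leq\ell.
\]
Then $0\leq g'\leq\min\{m,\,g/(2\sqrt\nu)\}$, and $g\geq3\delta$ on $[\ell/2,\ell]$. We set
\[
s(x,t)=\frac{|x|^2-r^2}{2r}+vt,\qquad\bW=g(s).
\]
The speed $v$ is a dimensional multiple of $m$, chosen below. We take $C_*$ so large that $vT\leq r/8$.

For $t\leq T$ the set $\{s\leq\ell\}$ is a ball inside $B_{3r/2}$. We have $|Ds|\leq1$ where $s\leq0$, and $3/4\leq|Ds|^2\leq3/2$ where $0\leq s\leq\ell$. Also $\Delta s=d/r$. Hence, for small $\nu$,
\begin{equation}\label{eq:barrier}
0\leq\nu\Delta\bW\leq\bW\ \text{ where }s<0,\qquad-3A\leq\Delta\bW\leq-A\ \text{ and }\ \nu A\leq\bW\ \text{ where }0<s<\ell.
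\end{equation}

\textbf{Step 2.} We set up the contact argument. For $a\in\supp n^0$, let $\hat p(a,t)$ solve the equation in Lemma \ref{lem:relax} along $X_t(a)$, with $\hat p(a,0)=P_M$. This function is continuous, is $C^1$ in $t$, and dominates $p(X_t(a),t)$ for almost every $a$. By \eqref{eq:basic}, a cell that lies in $B_{3r/2}$ has spent the preceding time $cr\sqrt\nu$ in $B_{2r}$. So Lemma \ref{lem:relax} gives $\hat p\leq2\delta$ for such a cell, if $\nu$ is small.

Call $(a,t)\in\supp n^0\times[0,T]$ a \emph{contact} if, at the point $(X_t(a),t)$,
\[
s\leq0,\qquad\text{or}\qquad s\leq\ell\ \text{ and }\ \hat p\geq\bW+\nu A.
\]
It suffices to show that there are no contacts, since $s<0$ in $B_{r/2}\times[0,T]$. Contacts form a compact set that avoids $t=0$. Suppose $(a,t_1)$ is an earliest one, and let $x_1=X_{t_1}(a)$.

At time $t_1$ we have, by continuity, $p=0$ where $s<0$ and $p\leq\bW+\nu A$ where $0\leq s<\ell$. By \eqref{eq:barrier}, $\bW-\nu\Delta\bW\geq p$ in $\{s<\ell\}$. On the boundary of this ball, $\bW\geq\delta\geq W$. The maximum principle gives
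\[
f:=\bW-W\geq0\quad\text{in }\{s\leq\ell\}\text{ at time }t_1.
\]
Since $\hat p\leq2\delta$, we have $0\leq s(x_1,t_1)<\ell/2$. Moreover, at the contact point one of the following holds:
\begin{equation}\label{eq:cases}
s=0\ \text{ and }\ \dot s\leq0;\qquad\text{or}\qquad\hat p=\bW+\nu A\ \text{ and }\ \frac{d}{dt}(\hat p-\bW)\geq0.
\end{equation}

\textbf{Step 3.} We exclude both cases. For small $\nu$ the ball $B_{\sqrt\nu}(x_1)$ lies in $\{s<\ell\}$. There $|D\log\bW|\leq\nu^{-1/2}$, so \eqref{eq:barrier} and $\nu\Delta W=W-p$ give
\[
|\Delta f|\leq5\bW/\nu\leq15\,\bW(x_1)/\nu.
\]
A nonnegative function on $B_\varrho(x_1)$ obeys $|Df(x_1)|\leq C(d)(f(x_1)/\varrho+\varrho\|\Delta f\|_\infty)$; this follows from the gradient estimate for its harmonic replacement. If $f(x_1)>0$, we take $\varrho^2=\nu f(x_1)/\bW(x_1)\leq\nu$. If $f(x_1)=0$, then $Df(x_1)=0$. Either way, at the contact point,
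\begin{equation}\label{eq:glaeser}
|Df|^2\leq C_1f\,\bW/\nu,\qquad C_1=C_1(d).
\end{equation}
We now choose $v=(C_1+4\sqrt{C_1}+5)m$. Note that $\dot s=v-Ds\cdot(D\bW-Df)\geq v-4m-2|Df|$.

If $s=0$, then $f\leq\bW=2m\sqrt\nu$. So $|Df|\leq2\sqrt{C_1}\,m$ and $\dot s>0$, contrary to \eqref{eq:cases}.

If $\hat p=\bW+\nu A$, then
\[
\frac{d\hat p}{dt}=\frac{k-1}{\nu}\,\hat p\,\big(-f-\nu A+\nu G(\hat p)\big)<-\frac{f\,\bW}{\nu}.
\]
On the other hand, \eqref{eq:glaeser} and Young's inequality give
\[
\frac{d\bW}{dt}=g'\dot s\geq g'(v-4m-C_1g')-\frac{f\,\bW}{\nu}\geq-\frac{f\,\bW}{\nu}.
\]
This again contradicts \eqref{eq:cases}.
\end{proof}

As a first application we obtain the uniform bounds needed below.

\begin{lem}\label{lem:bounds}
Assume the hypotheses of Theorem \ref{thm:main} and let $T>0$. For large $j$, the sets $\supp n_j(\cdot,t)$, $t\leq T$, lie in a fixed ball. For every interval $I\subset[0,T]$,
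\begin{equation}\label{eq:diss}
\int_I\!\int\Big(|DW_j|^2+\frac{(p_j-W_j)^2}{\nu_j}\Big)\,dx\,dt\leq C\Big(|I|+\frac1{k_j}\Big).
\end{equation}
Moreover, $n_j\to\rho$ in $C([0,T];H^{-1}(\rr^d))$.
\end{lem}
\begin{proof}
The first claim is Lemma \ref{lem:speed} with $\delta=P_M$, with $r$ large, and with $x_0$ far from the origin.

The inner integral in \eqref{eq:diss} equals $-\int p\Delta W$. If $k\geq3$, we integrate in time the identity
\[
\frac{d}{dt}\int p=(k-2)\int p\Delta W+(k-1)\int pG(p),
\]
which follows from \eqref{eq:transport}. If $2\leq k<3$, we use instead the bounded function $F=\frac{k}{k-1}\,n\int_1^ny^{k-3}dy$. It vanishes where $n=0$ and satisfies $\frac{d}{dt}\int F=\int p\Delta W+\int(F+p)G(p)$.

Finally, $n_j$ is uniformly bounded, and $\partial_tn_j$ is bounded in $L^2(0,T;H^{-1})$ by \eqref{eq:diss}. The last claim follows from the Arzel\`a--Ascoli theorem.
\end{proof}

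\section{From measure to pointwise bounds}\label{sec:DG}

We now prove Proposition \ref{prop:DG}. Fix $\sigma=\pm1$ and a bounded function $\psi(x)$, with $\inf\psi>0$ if $\sigma=1$. Define
\[
u=\big(\sigma(p-\psi)\big)_+,\qquad w=\big(\sigma(W-\psi)\big)_+,\qquad e(p,\psi)=\chi_{\{u>0\}}\int_p^\psi\Big(1-(p/\lambda)^{\frac1{k-1}}\Big)\,d\lambda.
\]
The function $e$ is nonnegative and convex in $\psi$. Direct differentiation gives
\begin{equation}\label{eq:eid}
(k-1)p\,e_p=e+\sigma u,\qquad e_\psi=\chi_{\{u>0\}}\Big(1-(p/\psi)^{\frac1{k-1}}\Big).
\end{equation}
For $y>0$ we have $\frac{1-1/y}{k-1}\leq y^{1/(k-1)}-1\leq\frac{y-1}{k-1}$. Consequently,
\begin{equation}\label{eq:ebounds}
e\geq\frac{cu^2}{k};\qquad e\leq u\ \text{ if }\sigma=-1;\qquad e\leq\frac{Cu^2}{k}\ \text{ and }\ |e_\psi|\leq\frac Ck\ \text{ if }\sigma=1.
\end{equation}
The constants depend on $\sup|\psi|$ and, when $\sigma=1$, on $\inf\psi$.

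\begin{lem}\label{lem:entropy}
Suppose that $\psi$ is Lipschitz, or that $\sigma=1$ and $D\psi\in L^2$. Suppose also that $u$ and $w$ vanish outside a fixed ball. Then
\begin{equation}\label{eq:entropy}
\begin{split}
\frac{d}{dt}\int e+\int\Big(|Dw|^2+\frac{(u-w)^2}{\nu}\Big)
&\leq\sigma\int\big(G(\psi)w-D\psi\cdot Dw\big)\\
&\quad+C\int\big(e+|u-w|\big)+\int|e_\psi||D\psi||DW|.
\end{split}
\end{equation}
\end{lem}
\begin{proof}
For Lipschitz $\psi$, equations \eqref{eq:p}, \eqref{eq:transport} and \eqref{eq:eid} give
\[
\frac{d}{dt}\int e=\int\Big(\sigma u\,(\Delta W+G(p))+eG(p)-e_\psi D\psi\cdot DW\Big).
\]
This includes the trajectories with $p=0$, on which $e+\sigma u=0$. If $\sigma=1$ and $D\psi\in L^2$, the identity follows by mollifying $\psi$, since $e_\psi$ is then continuous.

Both $u$ and $w$ arise by applying the same nondecreasing $1$-Lipschitz function to $\sigma p$ and to $\sigma W$. Since $\nu\Delta W=W-p$, this implies $\sigma(u-w)\Delta W\leq-(u-w)^2/\nu$. Next,
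\[
\int\sigma w\Delta W=-\int|Dw|^2-\sigma\int D\psi\cdot Dw.
\]
Finally, $G$ is decreasing, so $\sigma uG(p)\leq\sigma uG(\psi)\leq\sigma wG(\psi)+C|u-w|$. Combining these facts gives \eqref{eq:entropy}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:DG}]
Fix $\delta>0$. We work in the time variable $s=(t-t_j)/\tau\in[-2,1]$, and all time integrals in this proof are with respect to $s$. For $i\geq0$ let
\[
\psi_i=\varphi+\sigma\delta(1-2^{-i}),\qquad\delta_i=\delta2^{-i-1},\qquad s_i=-1-2^{-i}.
\]
Let $u_i,w_i,e_i$ correspond to $\psi_i$. They decrease with $i$ and vanish outside a fixed ball. Set $E_i=e_i/\tau$ and $\mu=1/(k\tau)$. In both cases of the proposition, \eqref{eq:ebounds} gives
\begin{equation}\label{eq:E}
\mu\leq C,\qquad c\mu u_i^2\leq E_i\leq Cu_i\leq C.
\end{equation}
No constant in this proof depends on $i$. The quantity to be iterated is
\[
U_i=\sup_{s_i\leq s\leq1}\int E_i+\int_{s_i}^1\!\int\Big(|Dw_i|^2+\frac{(u_i-w_i)^2}{\nu}\Big).
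\]

\textbf{Step 1.} We apply Lemma \ref{lem:entropy} with $\psi=\psi_{i+1}$. Since $\sigma G(\psi_{i+1})\leq\sigma G(\varphi)$, the first term on the right of \eqref{eq:entropy} is at most $C\mu\int w_{i+1}$. Indeed, if $\sigma=1$ or $k_\infty<\infty$, then $\mu$ is bounded below and $\sigma(\Delta\varphi+G(\varphi))$ is bounded above. In the remaining case the term is nonpositive, by the assumption on $\varphi$.

Convexity gives $|e_\psi(p,\psi_{i+1})|\leq e_i/\delta_i$. We integrate \eqref{eq:entropy} from a starting time in $(s_i,s_{i+1})$, average over that time, and use $\tau\leq1$. The result is
\begin{equation}\label{eq:Ri}
U_{i+1}\leq C2^i\int_{s_i}^1\!\int R_i,\qquad R_i=E_i(1+|DW|)\chi_{\{u_{i+1}>0\}}+|u_{i+1}-w_{i+1}|+\mu w_{i+1}.
\end{equation}

By \eqref{eq:diss} and $\mu\leq C$, we have $\int_{-2}^1\int\big(|DW|^2+(p-W)^2/\nu\big)\leq C$. Also $|u_1-w_1|\leq|p-W|$ and $w_1\leq u_0+|p-W|$. So \eqref{eq:Ri} with $i=0$, together with \eqref{eq:E} and \eqref{eq:small}, gives
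\begin{equation}\label{eq:U1}
U_1\leq C\Big(\int_{-2}^1\!\int u_0\Big)^{1/2}+C\sqrt\nu\longrightarrow0\qquad\text{as }j\to\infty.
\end{equation}

\textbf{Step 2.} Let $i\geq1$. The function $R_i$ vanishes unless $\max\{u_i,w_i\}>\delta_i$. At such a point, either $|u_i-w_i|\geq\delta_i/2$ or $\min\{u_i,w_i\}\geq\delta_i/2$.

The part of $\{s_i<s<1\}$ where the first alternative holds has measure at most $C4^i\nu U_i$. There we simply use $R_i\leq C\nu^{-1/2}$, which follows from \eqref{eq:basic}.

Where the second alternative holds, we have
\[
1\leq C2^iw_i,\qquad\mu\leq C4^iE_i,\qquad|DW|\leq|Dw_i|+C,\qquad|u_{i+1}-w_{i+1}|\leq|u_i-w_i|.
\]
Therefore $R_i\leq C16^i\big(E_iw_i(w_i+|Dw_i|)+w_i|u_i-w_i|\big)$ there. Let $\theta=1/(d+1)$. Since $E_i$ is bounded, the inequalities of H\"older and Sobolev on the fixed ball give
\[
\int E_iw_i(w_i+|Dw_i|)\leq C\|E_i\|_{d+1}\|w_i\|_{\frac{2(d+1)}{d-1}}\|Dw_i\|_2\leq CU_i^\theta\int|Dw_i|^2.
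\]
Poincar\'e's inequality gives $\int_{s_i}^1\int w_i|u_i-w_i|\leq C\sqrt\nu\,U_i$. Altogether, with $b=32$,
\begin{equation}\label{eq:recursion}
U_{i+1}\leq Cb^i\big(U_i^\theta+\sqrt\nu\big)U_i.
\end{equation}

\textbf{Step 3.} Given $N$, fix $\kappa\in(0,1)$ with $b\kappa^\theta\leq1$ and $\kappa\leq b^{-4N}$. By \eqref{eq:U1}, for large $j$ we have $U_1\leq\kappa$ and $C(bU_1^\theta+\nu^{1/4})\leq\kappa$, where $C$ is the constant in \eqref{eq:recursion}. If $U_i\leq\kappa^{i-1}U_1$ and $b^i\leq\nu^{-1/4}$, then \eqref{eq:recursion} gives $U_{i+1}\leq\kappa U_i$. By induction, the first $i$ with $b^i>\nu^{-1/4}$ satisfies $U_i\leq\kappa^i\leq\nu^N$.

Let $u_\infty\leq u_i$ and $w_\infty\leq w_i$ correspond to $\psi=\varphi+\sigma\delta$. By Poincar\'e's inequality,
\begin{equation}\label{eq:final}
\int_{-1}^1\!\int(u_\infty^2+w_\infty^2)\leq C\nu^N.
\end{equation}
This proves \eqref{eq:tiny}.

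Now suppose that $\sigma(W(x_1,t_j)-\varphi(x_1))\geq3\delta$ at some point $x_1$. By \eqref{eq:basic} and Lemma \ref{lem:AB}, we have $w_\infty\geq\delta$ for $|x-x_1|\leq c\sqrt\nu$ and $0\leq\sigma s\leq c\nu^2$. In other words, a high value of $W$ persists forward in time, and a low value persists backward. The left side of \eqref{eq:final} is then at least $c\nu^{2+d/2}$. Taking $N>2+d/2$, we see that this is impossible for large $j$. Since $\delta$ was arbitrary, the proof is complete.
\end{proof}

\section{Barriers from the limiting pressure}\label{sec:barriers}

When $k_\infty=\infty$, two things are needed before we can apply Proposition \ref{prop:DG}. The lower barrier must be a subsolution, and the upper hypothesis must hold on time intervals of vanishing length. We write $\rho(t)$ and $\pi(t)$ for time slices, and set
\[
\mathcal H_s=\{q\in H^1(\rr^d):q\geq0,\ q(1-\rho(s))=0\text{ a.e.}\}.
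\]
The following properties of the Hele-Shaw problem are known in substance \cite{PQV,MPQ}. We prove them in the appendix for the weak solutions considered here.

\begin{lem}\label{lem:HS}
Let $k_\infty=\infty$.
\begin{enumerate}
\item The density $\rho$ is nondecreasing in $t$. For a.e. $t$ we have $\pi(t)\in\mathcal H_t$ and $-\Delta\pi(t)\leq G(\pi(t))$.
\item Given $s$, for a.e. $t>s$ we have $\int D\pi(t)\cdot Dq=\int G(\pi(t))q$ for all $q\in\mathcal H_s$.
\item If $q\in\mathcal H_s$, $q\leq P_M$ and $-\Delta q\leq G(q)$, then $q\leq\pi(t)$ for a.e. $t>s$.
\end{enumerate}
\end{lem}

\subsection{Lower barriers}

\begin{lem}\label{lem:lower}
Let $k_\infty\in[2,\infty]$, $x_0\in\rr^d$, $t_0>0$ and $\delta>0$. There are $\ep$ and $\varphi$ as in case $(-)$ of Proposition \ref{prop:DG} such that $\varphi\leq\pi$ a.e. for $|t-t_0|<3\ep$, and $\varphi(x_0)\geq\pi_*(x_0,t_0)-2\delta$.
\end{lem}
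\begin{proof}
Let $\lambda=\pi_*(x_0,t_0)-\delta$. If $\lambda\leq\delta$, we take $\varphi=0$. Otherwise, choose $r\in(0,t_0)$ such that $\pi\geq\lambda$ a.e. in $B_r(x_0)\times(t_0-r,t_0+r)$. If $k_\infty<\infty$, any $\varphi\in C_c^\infty(B_r(x_0))$ with $0\leq\varphi\leq\lambda=\varphi(x_0)$ will do, with $\ep$ small.

Let $k_\infty=\infty$. Choose $t_0-r<t_1<t_2<t_0$ such that item (1) of Lemma \ref{lem:HS} holds at $t_1$ and $\pi(t_1)\geq\lambda$ a.e. in $B_r(x_0)$. Let $\bar\pi$ be the average of $\pi$ over $(t_1,t_2)$. Integrating $\partial_t\rho=\Delta\pi+\rho G(\pi)$ in time shows that $\Delta\bar\pi$ is bounded. So $\bar\pi$ is continuous, and it has compact support. By Lemma \ref{lem:HS}, $\pi(t_1)\leq\bar\pi$, and $\rho(t_2)=1$ a.e. on $\{\bar\pi>0\}$.

Choose a smooth open set $O$ with $\{\bar\pi\geq\delta\}\subset O\subset\{\bar\pi>0\}$. Let $\varphi$ solve $-\Delta\varphi=G(\varphi)$ in $O$ with zero boundary values, and extend it by zero. Then $0\leq\varphi\leq P_M$, the function $\varphi$ is Lipschitz, and $-\Delta\varphi\leq G(\varphi)$ in $\rr^d$. Since $\varphi\in\mathcal H_{t_2}$, we have $\varphi\leq\pi(t)$ for a.e. $t>t_2$.

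Finally, $q=(\pi(t_1)-\delta-\varphi)_+$ has compact support in $O$. Testing with it gives
\[
\int|Dq|^2\leq\int\big(G(\pi(t_1))-G(\varphi)\big)q\leq0.
\]
So $q=0$, and $\varphi\geq\lambda-\delta$ in $B_r(x_0)$. We take $\ep<\min\{1,(t_0-t_2)/4\}$.
\end{proof}

\subsection{Absence of spikes}

The next lemma holds along every sequence of times, and not only on average.

\begin{lem}\label{lem:spikes}
Let $k_\infty=\infty$ and $t_0>0$. For a.e. $t_1>t_0$, every $\delta>0$ and every sequence $t_j\to t_0$,
\[
\int\big(p_j(x,t_j)-\pi(x,t_1)-\delta\big)_+^2\,dx\to0.
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:HS}, for a.e. $t_1>t_0$ the functional
\[
\mathcal L(q)=\int\big(G(\pi(t_1))q-D\pi(t_1)\cdot Dq\big)
\]
vanishes on $\mathcal H_{t_0}$. We apply Lemma \ref{lem:entropy} with $\sigma=1$ and $\psi=\pi(t_1)+\delta$. The supports of the $p_j$ are uniformly bounded, so $W_j\leq\delta$ outside a fixed ball for large $j$. Hence $u$ and $w$ vanish outside that ball.

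We use the fast time $s=k(t-t_j)\in[-\Lambda,0]$, where $\Lambda$ is fixed, and we set $Y(s)=k\int e$. By \eqref{eq:diss},
\begin{equation}\label{eq:fast}
\int_{-\Lambda}^0\!\int\Big(|DW|^2+\frac{(p-W)^2}{\nu}\Big)\,dx\,ds\leq C(\Lambda+1).
\end{equation}
By \eqref{eq:ebounds} and Poincar\'e's inequality,
\[
c\int u^2\leq Y\leq C\int u^2\leq C\int\Big(|Dw|^2+\frac{(u-w)^2}{\nu}\Big).
\]
Since $G(\psi)\leq G(\pi(t_1))$, inequality \eqref{eq:entropy} becomes
\[
Y'+cY\leq\mathcal L(w)+C\Big(\frac{1+\|DW\|_2}{k}+\|p-W\|_2\Big).
\]
The last term tends to zero in $L^1(-\Lambda,0)$, by \eqref{eq:fast}. As $Y$ is bounded, we find
\[
Y(0)\leq Ce^{-c\Lambda}+\mathcal L(q_j)+o(1),\qquad q_j=\int_{-\Lambda}^0e^{cs}w\,ds,
\]
where $C$ and $c$ do not depend on $\Lambda$.

By \eqref{eq:fast}, $w$ is bounded in $L^2(-\Lambda,0;H^1)$, so $q_j$ is bounded in $H^1$. We claim that every weak limit $q$ belongs to $\mathcal H_{t_0}$. On $\{u>0\}$ we have $\delta\leq p\leq P_M$, so $n\to1$ uniformly there as $k\to\infty$. Since $|u-w|\leq|p-W|$, it follows that $\iint w|1-n|\,dx\,ds\to0$. By Lemma \ref{lem:bounds}, $n\to\rho(t_0)$ in $H^{-1}$, uniformly in $s\in[-\Lambda,0]$. Hence $\int q(1-\rho(t_0))=0$. The integrand is nonnegative, so the claim follows.

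Thus $\mathcal L(q_j)\to0$ and $\limsup_jY(0)\leq Ce^{-c\Lambda}$. We conclude by letting $\Lambda\to\infty$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of part (a) of Theorem \ref{thm:main}]
Let $(x_j,t_j)\to(x_0,t_0)$ with $t_0>0$, and let $\delta>0$.

Take $\ep$ and $\varphi$ from Lemma \ref{lem:lower}. Then \eqref{eq:small} follows from \eqref{eq:DJK}, and case $(-)$ of Proposition \ref{prop:DG} gives
\[
\liminf_jW_j(x_j,t_j)\geq\varphi(x_0)\geq\pi_*(x_0,t_0)-2\delta.
\]

For the upper bound, let $\lambda=\pi^*(x_0,t_0)$. Choose $r\in(0,t_0)$ such that $\pi\leq\lambda+\delta$ a.e. in $B_r(x_0)\times(t_0-r,t_0+r)$. Take a smooth $\varphi\geq\lambda+2\delta$ with $\varphi(x_0)=\lambda+2\delta$ and $\varphi=P_M+2\delta$ outside $B_r(x_0)$. Let $\ep<\min\{1,r/4\}$. We check \eqref{eq:small} in case $(+)$.

If $k_\infty<\infty$, then $\tau_j$ is bounded below, and \eqref{eq:small} follows from \eqref{eq:DJK}. If $k_\infty=\infty$, choose $t_1\in(t_0,t_0+r)$ as in Lemma \ref{lem:spikes}, such that $\pi(t_1)+\delta\leq\varphi$ a.e. That lemma holds for every sequence of times tending to $t_0$, and $\tau_j\to0$. Therefore
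\[
\sup_{|t-t_j|\leq2\tau_j}\int(p_j(x,t)-\varphi(x))_+\,dx\to0,
\]
which implies \eqref{eq:small}. In both cases Proposition \ref{prop:DG} gives $\limsup_jW_j(x_j,t_j)\leq\lambda+2\delta$.

We have shown that $\pi_*\leq\liminf_*W_j$ and $\limsup^*W_j\leq\pi^*$. By \eqref{eq:DJK} and \eqref{eq:diss}, a subsequence of the $W_j$ converges to $\pi$ a.e. The half-relaxed limits are semicontinuous, so the opposite inequalities hold as well. Uniform convergence on $Q$ follows by compactness.
\end{proof}

\begin{proof}[Proof of part (b) of Theorem \ref{thm:main}]
On $Q$ we identify $\pi$ with the continuous function $\pi_*=\pi^*$. Let $h=\nu^{3/4}$. By \eqref{eq:basic}, the trajectory through $(x,t)\in Q$ stays within $C\nu^{1/4}$ of $x$ during $[t-h,t]$. By part (a) and compactness, for large $j$ we have $|W_j-\pi(x,t)|\leq\delta/2$ on this piece of trajectory, uniformly in $(x,t)\in Q$. Item (1) of Lemma \ref{lem:relax} now gives $p_j\leq\pi+\delta$ a.e. on $Q$.

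Suppose that $p_j^0\geq c_0$ on $\{n_j^0>0\}$. By \eqref{eq:p}, $\dot p\geq0$ whenever $p\leq c\nu$, for a small constant $c$. So $p_j\geq\min\{c_0,c\nu\}$ a.e. on $\{n_j>0\}$. Since $\nu e^{\delta h/(2\nu)}\to\infty$, item (2) of Lemma \ref{lem:relax} gives $p_j\geq\pi-\delta$ a.e. on $Q\cap\{n_j>0\}$.

It remains to bound the exceptional set, for general data. For $(x_0,t_0)\in Q$, Lemma \ref{lem:lower} provides a barrier with $\varphi(x_0)\geq\pi(x_0,t_0)-\delta/4$. Thus $\varphi\geq\pi-\delta/2$ on a neighborhood of $(x_0,t_0)$ in $Q$, which we take inside $\{|t-t_0|<\ep\}$. In that neighborhood, $p_j<\pi-\delta$ implies $\varphi-p_j-\delta/4>\delta/4$. By \eqref{eq:tiny} with $t_j=t_0$, this happens on a set of measure $O(\nu_j^{N+1})$. Finitely many such neighborhoods cover $Q$.
\end{proof}

\begin{proof}[Proof of part (c) of Theorem \ref{thm:main}]
The set $\supp\rho(t)$ is nondecreasing in $t$. For $k_\infty=\infty$ this is in Lemma \ref{lem:HS}. For $k_\infty<\infty$, the function $\rho$ is a supersolution of the porous medium equation, whose solutions have nondecreasing supports \cite{Vazquez}.

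It suffices to show that $\supp n_j(t_j)\to\supp\rho(t_0)$ whenever $t_j\to t_0\geq0$. By Lemma \ref{lem:bounds}, these sets lie in a fixed ball, and $n_j(t_j)\to\rho(t_0)$ in $H^{-1}$. Hence every point of $\supp\rho(t_0)$ is a limit of points of $\supp n_j(t_j)$.

Conversely, let $x_0\notin\supp\rho(t_0)$. Choose $r$ such that the closure of $B_{2r}(x_0)$ does not meet $\supp\rho(t_0)$. Then $\rho=\pi=0$ in $B_{2r}(x_0)\times(0,t_0)$. By the assumption on the initial supports, $n_j^0=0$ in $B_{2r}(x_0)$ for large $j$. Choose $h>0$ so small that Lemma \ref{lem:speed} applies with $\delta=P_M$, $T=3h$ and any radius in $[r/16,r]$. One application gives $n_j=0$ in $B_{r/2}(x_0)\times[0,3h]$.

If $t_0>2h$, we apply the lemma twice more. By part (a), $W_j\to0$ uniformly on $B_{r/2}(x_0)\times[h,t_0-h]$. So we may use the lemma on $[h,t_0-h]$, with radius $r/4$ and a small fixed $\delta$. It shows that $n_j=0$ in $B_{r/8}(x_0)$ on this interval. We then use it on $[t_0-h,t_0+2h]$, with radius $r/16$ and $\delta=P_M$.

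In either case $n_j=0$ in $B_{r/32}(x_0)\times[0,t_0+h]$ for all large $j$. So $x_0$ is not an accumulation point of the sets $\supp n_j(t_j)$.
\end{proof}

\section{Size of the tumor boundary}\label{sec:dim}

In this section we prove Theorem \ref{thm:dim}. Replacing $p$ by $p(\sqrt\nu x,\nu t)$ and $G$ by $\nu G$, we may assume that $\nu=1$. Constants may now depend on $T$, but still not on $k$.

Let $d\omega$ be the normalized measure on the unit sphere. For $L\geq0$ we define the strain produced by the scales between $e^{-L}$ and $1$:
\[
S(L;x,t)=-\int_0^L\!\int_{\mathbb S^{d-1}}(d\,\omega\otimes\omega-I)\,p(x+e^{-s}\omega,t)\,d\omega\,ds.
\]
This matrix is symmetric and traceless, and $|\partial_LS|\leq C$ in the Frobenius norm. The following expansion is of the kind used in \cite{KS,Elgindi}. Its proof is in the appendix.

\begin{lem}\label{lem:linear}
For all $x$, $t$ and $z\neq0$,
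\[
\big|V(x+z,t)-V(x,t)-S\big(\log^+(1/|z|);x,t\big)z\big|\leq C|z|.
\]
\end{lem}

The bound $|S|\leq CL$ leads to the exponent $e^{-Ct}$. Along a trajectory, however, $S$ is only of size $\sqrt L$ on average. To see this we test the equation against a singular weight. The method goes back to \cite{CCF}, where it is used to prove blow-up.

\begin{lem}\label{lem:strain}
For every trajectory $\xi(t)$, every $L\geq0$ and every $t_1\in(0,T]$,
\[
\int_{t_1/2}^{t_1}|S(L;\xi(t),t)|^2\,dt\leq CL.
\]
\end{lem}
\begin{proof}
Let $\eta(z)=|\mathbb S^{d-1}|^{-1}\big(\max\{|z|,e^{-L}\}^{-d}-1\big)_+$. Then $\int\eta=L$ and $\int|z||D\eta|=dL$. Set
\[
\mathcal E(t)=\int\eta(x-\xi(t))\,p(x,t)\,dx,\qquad\text{so that}\quad0\leq\mathcal E\leq P_ML.
\]
By \eqref{eq:transport},
\[
\mathcal E'=\int\eta(x-\xi)(\dot p-p\Delta W)\,dx+\int p(\xi+z)\,D\eta(z)\cdot\big(V(\xi+z)-V(\xi)\big)\,dz.
\]
The first integral is at least $-CL/t$, by Lemma \ref{lem:AB}. In the second we insert Lemma \ref{lem:linear}, which costs at most $CL$. We write $z=e^{-s}\omega$ and $S(s)=S(s;\xi(t),t)$. Since $S$ is traceless, what remains is
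\[
-d\int_0^L\!\int_{\mathbb S^{d-1}}p(\xi+e^{-s}\omega)\;\omega\cdot S(s)\omega\,d\omega\,ds=\int_0^LS(s):S'(s)\,ds=\frac12|S(L)|^2.
\]
Thus $\frac12|S(L)|^2\leq\mathcal E'+CL/t$. We conclude by integrating over $(t_1/2,t_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $z(t)=X_t(b)-X_t(a)\neq0$ and $\ell(t)=\log^+(1/|z(t)|)$. Fix $t_1\in(0,T]$ and let $L=\ell(t_1/2)$. By Lemma \ref{lem:linear} and $|\partial_LS|\leq C$,
\[
|\ell'(t)|\leq|S(L;X_t(a),t)|+C|\ell(t)-L|+C.
\]
Gronwall's inequality and Lemma \ref{lem:strain} give $|\ell(t_1)-L|\leq C(\sqrt{t_1L}+t_1)$. Dividing by $\sqrt{1+L}$, we obtain
\[
\big|\sqrt{1+\ell(t_1)}-\sqrt{1+\ell(t_1/2)}\big|\leq C\sqrt{t_1}.
\]
We sum this over $t_1=2^{-i}t$, $i\geq0$. This gives $|\sqrt{1+\ell(t)}-\sqrt{1+\ell(0)}|\leq C$, and hence
\[
|\ell(t)-\ell(0)|\leq C\sqrt{1+\ell(0)}.
\]
Since $V$ is bounded, $\log^+|z(t)|$ changes by at most $C$. As $\log|z|=\log^+|z|-\ell$, we have proved \eqref{eq:modulus}.

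In the incompressible limit of \cite{PV,KT}, the velocities converge in $L^1(0,T;L^\infty_{loc})$ to a log-Lipschitz field. The limiting tumor is transported by the flow of that field. The trajectories are uniformly Lipschitz in time, so they converge to the unique trajectories of the limiting field. Hence \eqref{eq:modulus} passes to the limit.

Finally, \eqref{eq:modulus} shows that $X_t$ and $X_t^{-1}$ are locally H\"older continuous with every exponent less than one. They therefore preserve Hausdorff dimension.
\end{proof}

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{lem:HS}]
Since $\rho=1$ where $\pi>0$, the equation reads $\partial_t\rho=\Delta\pi+\rho G(\pi)$. Its right side belongs to $L^2_{loc}([0,\infty);H^{-1})$. We use a difference quotient argument in the spirit of \cite{MRS}.

Let $q\in L^2((0,\infty);H^1)$ be nonnegative and compactly supported in time, with $q(1-\rho)=0$. The quotients $(\rho(t+h)-\rho(t))/h$ converge to $\partial_t\rho$ in $L^2_{loc}H^{-1}$. Their integral against $q$ is nonpositive for $h>0$ and nonnegative for $h<0$. So $\langle\partial_t\rho,q\rangle=0$, that is,
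\begin{equation}\label{eq:var}
\iint D\pi\cdot Dq=\iint G(\pi)q.
\end{equation}

Take $q=\zeta\min\{\pi/\ep,1\}$, where $\zeta\geq0$ is a test function. We drop the nonnegative term that contains $|D\pi|^2$ and let $\ep\to0$. This gives $-\Delta\pi\leq G(\pi)\chi_{\{\pi>0\}}\leq\rho G(\pi)$, and item (1) follows.

Since $\rho$ is nondecreasing, $\mathcal H_s\subset\mathcal H_t$ for $t>s$. Item (2) follows from \eqref{eq:var} applied to $q(x)\zeta(t)$, with $q$ in a countable dense subset of $\mathcal H_s$.

For item (3), the function $\tilde q=(q-\pi(t))_+$ belongs to $\mathcal H_s$ and has compact support. By item (2), $\int|D\tilde q|^2\leq\int(G(q)-G(\pi(t)))\tilde q\leq0$. So $\tilde q=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
The Bessel kernel $K=K_1$ satisfies $|D^iK(y)|\leq C|y|^{2-d-i}e^{-|y|/2}$ for $i=1,2,3$. Moreover, $D^2K(y)$ differs from the Newtonian Hessian
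\[
\frac{d\,y\otimes y-|y|^2I}{|\mathbb S^{d-1}|\,|y|^{d+2}}
\]
by a function that is integrable on $B_1$. For $|z|\geq1/2$ the lemma holds because $V$ is bounded. For $|z|<1/2$ we write
\[
V(x+z)-V(x)=-\int\big(DK(z-y)-DK(-y)\big)p(x+y)\,dy.
\]
The region $|y|\leq2|z|$ contributes $O(|z|)$. On $|y|>2|z|$ we replace the difference by $D^2K(y)z$. This costs $C|z|^2\int_{|y|>2|z|}|y|^{-d-1}dy=O(|z|)$.

We then discard the region $|y|>1$, replace $D^2K$ by the Newtonian Hessian, and add the annulus $|z|<|y|<2|z|$. Each of these changes costs $O(|z|)$. In polar coordinates, the resulting integral is $S(\log(1/|z|);x,t)z$.
\end{proof}

\end{document}
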